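\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Src}{\mathscr C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\title[Inversion of nonlinearity by nearly parallel waves]
{Inversion of nonlinearity in semilinear wave equations by three nearly parallel waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Zhang that local measurements determine the nonlinearity of a semilinear wave equation on a globally hyperbolic Lorentzian manifold. The proof uses one linearization, of order three, and one geometric optics lemma with a real phase. Their assumption on cut points is not needed.
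\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a globally hyperbolic Lorentzian manifold of dimension $1+3$, and consider the equation
\begin{equation}\label{eq:main}
 \Box_g u(x)+N(x,u(x))=f(x).
\end{equation}
An observer chooses small sources $f$ in a region $\mho$ and records $u$ in the same region. With $g$ known, the inverse problem is to find $N$ at all points that can both receive a signal from $\mho$ and send one back.

Chen, Lu and Zhang \cite{CLZ} proved uniqueness in this problem for nonlinearities such that
\begin{enumerate}
 \item[(i)] $N\in C^\infty(M\times\R)$ is real valued;
 \item[(ii)] $N(x,\cdot)$ is not linear, for every $x$;
 \item[(iii)] $N(x,0)=0$, for every $x$;
 \item[(iv)] $N(x,\cdot)$ is real analytic, for every $x$.
\end{enumerate}
Their proof recovers the Taylor coefficients of $N(x,\cdot)$ in several rounds. It uses linearizations of every order, subprincipal symbols of Lagrangian distributions, and Gaussian beams.

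The purpose of this paper is to give an elementary proof, in which the Taylor coefficients are never separated. Its only inputs are the textbook facts on causality and on linear waves recalled in Sections \ref{ss:geometry} and \ref{ss:waves}.

\subsection{Lorentzian geometry}\label{ss:geometry}
By \cite{BS} we may write $M=\R\times M'$ and $g=-\beta\,dt^2+g'_t$, where $\beta>0$, each $g'_t$ is Riemannian, and the level sets of $t$ are Cauchy hypersurfaces. We write $p<p'$, respectively $p\ll p'$, if a future-pointing causal, respectively timelike, curve runs from $p$ to $p'$. As usual, $p\le p'$ allows equality, and $J^\pm$ and $I^\pm$ denote the causal and chronological future and past. We use the following facts; see \cite[Chapters 10 and 14]{ON} and \cite[Appendix A.5]{BGP}.
\begin{itemize}
 \item[(G1)] The relation $\ll$ is open and $\le$ is closed. Each of $p\ll p'\le p''$ and $p\le p'\ll p''$ implies $p\ll p''$. For compact $K$ and $K'$, the sets $J^+(K)\cap J^-(K')$ and $J^+(K)\cap\{t\le T\}$ are compact.
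 \item[(G2)] Suppose that $p<p'$ but not $p\ll p'$. Then every causal curve from $p$ to $p'$ is a null geodesic up to parametrization, and none of its interior points is conjugate to an endpoint \cite[Proposition 10.46 and Theorem 10.51]{ON}.
\end{itemize}

\subsection{The wave equation and local measurements}
Our sign convention is $\Box_g=-\diver\nabla$. Fix $T>0$ and a nonempty, relatively compact open set $B\subset M'$, for instance a small ball. The observation region and its causal diamond are
\[
 \mho=(0,T)\times B,\qquad \D=J^+(\mho)\cap J^-(\mho).
\]
Since $\mho$ is open, so is $\D=I^+(\mho)\cap I^-(\mho)$. Fix an integer $k\ge4$ and a small $\varepsilon>0$, and let
\[
 \Src=\{f\in C_c^\infty(\mho;\R):\ \|f\|_{H^k}<\varepsilon\}.
\]
For $f\in\Src$, equation \eqref{eq:main} has a unique smooth solution $u_f$ in $M_T=\{t<T\}$ that vanishes for $t\le0$; see Lemma \ref{lem:forward}. The source-to-solution map is
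\[
 L_N f=u_f|_{\mho},\qquad f\in\Src.
\]

\subsection{Unique inversion of nonlinearity}

\begin{theorem}\label{thm:main}
Let $N^{(1)}$ and $N^{(2)}$ satisfy {\rm(i)--(iv)}. Then
\[
 L_{N^{(1)}}=L_{N^{(2)}}\ \text{ on }\Src
 \quad\Longrightarrow\quad
 N^{(1)}=N^{(2)}\ \text{ on }\D\times\R .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CLZ}. That theorem uses a larger class of sources, and it also assumes that $N^{(1)}=N^{(2)}$ in $\mho$ and that null geodesics have no cut points in $\D$. Condition (iii) is called homogeneity there, and it is used to remove the constant term from the Taylor series in $u$. If the $N^{(j)}$ are given as analytic functions of $u\in\mathbb C$, the identity theorem extends our conclusion to $\D\times\mathbb C$.
\end{remark}

\subsection{Methodologies}
Higher order linearization of wave equations was introduced by Kurylev, Lassas and Uhlmann \cite{KLU}. It was applied in \cite{LUW,HUZ} to nonlinearities without a linear term. Chen, Lassas, Oksanen and Paternain \cite{CLOP} showed that three waves with close directions can send a signal back to the observer. Feizmohammadi and Oksanen \cite{FO} used this to recover $V$ in $N=Vu+u^3$. From their work we take the pairing of the third linearization with a backward wave, and the use of a broken null geodesic.

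Apart from \cite{CLZ}, the closest work is that of Lassas, Liimatainen, Pohjola and Tyni \cite{LLPT} on $N=q_1u+q_2u^2$ with an unknown source. They linearize at a nonzero solution and develop a calculus for intersecting Gaussian beams. The third linearization then gives $q_2^2$ and the linearized potential, and the fourth gives the sign of $q_2$. For quadratic $N$, Proposition \ref{prop:potential} below is essentially their result. Neither \cite{FO} nor \cite{LLPT} excludes cut points.

In the three-wave arguments of these papers, the phase of the backward wave cancels the phases of the incoming waves at one point, and a subleading term has to be computed at that point. Here the three incoming phases cancel \emph{among themselves} along the whole ray, so the backward wave can be arbitrary. The proof has three steps.

\subsubsection*{The $3$-wave linearization}
We linearize at an arbitrary small solution $u_f$. The three waves have frequencies $\lambda^2$, $\lambda^2$ and $-2\lambda^2$, and they run along one family of light rays, tilted by angles of order $1/\lambda$. Their product does not depend on $\lambda$ to leading order, and the tilt acts as a Fourier variable along each ray. This yields a pointwise identity between the two models (Lemma \ref{lem:pointwise}).

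\subsubsection*{Recovery of the linearized potential}
We insert one oscillating backward wave into that identity. It follows that the potentials $\p_uN^{(j)}(x,u^{(j)}_f(x))$ agree wherever $\p_u^2N^{(1)}(x,u_f^{(1)}(x))\ne0$ (Proposition \ref{prop:potential}).

\subsubsection*{Analytic continuation}
The last condition can be met by perturbing $f$. So the two linearized equations agree in $\D$ for all $f$. Then the solutions agree in $\D$, and the equation itself identifies $N$.

\medskip

Several ingredients have precedents elsewhere. Linearization at arbitrary solutions goes back to Isakov \cite{Is}; see also \cite{Kian,JNS}. The scaling of our waves is that of diffractive geometric optics \cite{DJMR}. The production of a non-oscillating wave from oscillating ones, called rectification, appears in the inverse problem studied by S\'a Barreto and Stefanov \cite{SS}. Pointwise recovery from beams along a single geodesic was achieved for an elliptic equation in \cite{FO2}, by means of Jacobi weights. To our knowledge, Lemma \ref{lem:pointwise} and the way it is used are new.

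\subsection{Structure of the paper}
Section \ref{sec:prelim} constructs the waves. The first two steps are carried out in Section \ref{sec:three} and the third in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear and nonlinear waves}\label{ss:waves}
The spacetime $M_T$ is globally hyperbolic. Let $q\in C^\infty(M_T)$ be real, let $P=\Box_g+q$, and let $K\subset M_T$ be compact. We call an open set $\Omega\subset M_T$ a \emph{past set} if $J^-(p)\subset\Omega$ for all $p\in\Omega$. Future sets in $M_T$ are defined by reversing time. We use the following facts; see \cite[Chapter 3]{BGP} and \cite[Section 23.2]{Ho}.
\begin{itemize}
 \item[(W1)] If $F$ is smooth and supported in $J^+(K)$, then $Pv=F$ has a unique smooth solution $v=QF$ supported in $J^+(K)$, and $\supp QF\subset J^+(\supp F)$. Reversing time gives the backward solution operator $Q^*$, and $\int\phi\,QF\,dV=\int F\,Q^*\phi\,dV$ for $\phi\in C_c^\infty(M_T)$.
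 \item[(W2)] If $\Omega$ is a past set, then $Q$ acts continuously on the space of functions in $C^\infty(\Omega)$ supported in $J^+(K)$. (On a compact set $K'\subset\Omega$, the function $QF$ depends only on $F$ near the compact set $J^-(K')\cap J^+(K)\subset\Omega$.)
 \item[(W3)] For an integer $r\ge0$, let $X^r$ be the space of real functions in $H^r(M_T)$ supported in $J^+(\{0\}\times\overline B)$. If $q$ is smooth on $M$, then $Q:X^r\to X^{r+1}$ is bounded.
\end{itemize}
For two potentials $q^{(1)}$ and $q^{(2)}$, the uniqueness in (W1) gives
\begin{equation}\label{eq:resolvent}
 Q^{(1)}F-Q^{(2)}F=-Q^{(1)}\big((q^{(1)}-q^{(2)})\,Q^{(2)}F\big).
\end{equation}

\begin{lemma}\label{lem:forward}
If $\varepsilon$ is small, then for $f\in\Src$ the solution $u_f$ exists, is unique, and is smooth. As an element of $C^\infty(M_T)$, it depends smoothly on $f$ in every finite-dimensional affine family.
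\end{lemma}

\begin{proof}
Write $N(x,u)=q(x)u+\tilde N(x,u)$ with $q=\p_uN(\cdot,0)$. The equation becomes $u+Q\tilde N(\cdot,u)=Qf$. The map $u\mapsto\tilde N(\cdot,u)$ is smooth on $X^r$ for $r\ge3$, and it vanishes to second order at $0$. The inverse function theorem in $X^{k+1}$ gives a solution that depends smoothly on small $f\in X^k$. By (W3), the formula $u=Qf-Q\tilde N(\cdot,u)$ gains one derivative at a time, so the dependence is smooth in every $X^r$. Uniqueness follows from the energy estimate for the difference of two solutions.
\end{proof}

For $f\in\Src$ we put
\begin{equation}\label{eq:qab}
 q_f=\p_uN(\cdot,u_f),\qquad a_f=\p_u^2N(\cdot,u_f),\qquad b_f=\p_u^3N(\cdot,u_f),
\end{equation}
and we let $Q_f$ be the forward solution operator of $\Box_g+q_f$. Differentiating \eqref{eq:main} gives
\begin{equation}\label{eq:first}
 \p_\epsilon u_{f+\epsilon h}|_{\epsilon=0}=Q_fh,\qquad h\in C_c^\infty(\mho;\R).
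\end{equation}

\subsection{Null tubes and broken geodesics}

\begin{definition}
A \emph{null tube} is a chart of $M_T$ with coordinates $(s,\omega)$, $\omega=(\psi,\theta,\theta')$, in which
\[
 \p_s=\nabla\psi .
\]
Here $s$ ranges over an open interval containing $[0,1]$, and $\omega$ over a ball about $0\in\R^3$. The curves $\omega=\mathrm{const}$ are its \emph{rays}, and $\omega=0$ is the \emph{central ray}.
\end{definition}

In a null tube,
\begin{equation}\label{eq:tube}
 \langle d\psi,d\psi\rangle=\p_s\psi=0,\qquad
 \langle d\psi,d\theta\rangle=\p_s\theta=0,\qquad
 \langle d\theta,d\theta\rangle>0.
\end{equation}
The inequality holds because $d\theta$ is orthogonal to the null covector $d\psi$ and is not parallel to it. We call the tube a \emph{future} or a \emph{past} tube according to the time orientation of $\p_s$. The next lemma is a variant of the construction of broken geodesics in \cite{FO}.

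\begin{lemma}\label{lem:geometry}
For every $y\in\D$ there are a future null tube and a past null tube whose central rays $\gamma$ and $\gamma^*$ have the following properties:
\begin{enumerate}
 \item[(a)] $\gamma(0),\gamma^*(0)\in\mho$ and $\gamma(1)=\gamma^*(1)=y$;
 \item[(b)] $\gamma$ and $\gamma^*$ are not tangent at $y$;
 \item[(c)] $\gamma(s)\notin J^-(\gamma^*(0))$ for $s>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The geodesics.} The open set $I^-(y)\cap\mho$ is nonempty, so it meets a world line $\R\times\{p'\}$, $p'\in B$, that avoids $y$. Let $x_0$ be the last point of this line in $J^-(y)$. By (G1), we have $x_0\in\mho$ and $x_0<y$, but not $x_0\ll y$. In the same way we find $z_0\in\mho$ with $y<z_0$ but not $y\ll z_0$. By (G2), null geodesics join $x_0$ to $y$ and $y$ to $z_0$.

Choose interior points $x_1\in\mho$ of the first geodesic and $z_1\in\mho$ of the second. By (G2), applied to subsegments, $x_1$ has no conjugate point on the closed segment from $x_1$ to $y$, and the same holds for $z_1$. The first segment still starts in $\mho$, at a point without conjugate points on it, if we change its direction at $y$ slightly. So we may assume that the two segments are not tangent at $y$.

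\emph{The tubes.} Write the first segment as $\gamma(s)=\exp_{x_1}((s+\eta)\xi_0)$, $-\eta\le s\le1$, with $\eta>0$ so small that $\gamma(0)\in\mho$. Take a timelike curve $c(\psi)$ with $c(0)=x_1$ and $\langle\xi_0,\dot c(0)\rangle=1$. The null vectors $\xi$ at $c(\psi)$ with $\langle\xi,\dot c(\psi)\rangle=1$ form a $2$-sphere. Parametrize them near $\xi_0$ as $\xi(\omega)$, with $(\theta,\theta')$ local coordinates on the sphere and $\xi(0)=\xi_0$, and set
\[
 \Gamma(s,\omega)=\exp_{c(\psi)}\big((s+\eta)\xi(\omega)\big).
\]
The $s$-curves are null geodesics. Hence, for each component $\alpha$ of $\omega$,
\[
 \p_s\langle\p_s\Gamma,\p_\alpha\Gamma\rangle
 =\tfrac12\p_\alpha\langle\p_s\Gamma,\p_s\Gamma\rangle=0 .
\]
Evaluating at $s=-\eta$, we find that $\langle\p_s\Gamma,\p_\psi\Gamma\rangle=1$ and that $\p_s\Gamma$ is orthogonal to $\p_s\Gamma$, $\p_\theta\Gamma$ and $\p_{\theta'}\Gamma$. These three vectors are independent on $[0,1]\times\{0\}$, since there are no conjugate points. So $d\Gamma$ is invertible there. As $\gamma$ is injective, $\Gamma$ is a chart near $[0,1]\times\{0\}$. The inner products just computed say that $\p_s=\nabla\psi$. The past tube is built from $z_1$ in the same way. This gives (a) and (b).

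\emph{Property} (c). Suppose that $\gamma(s)\le\gamma^*(0)$ for some $s>1$. Then there is a causal curve from $y$ to $z_0$ that begins along $\gamma$ and ends along the second geodesic. By (G2) it is an unbroken geodesic, which contradicts (b).
\end{proof}

\subsection{Paraxial beams}\label{ss:beams}
Fix a future null tube, numbers $0<\delta<1<s_1$, a closed ball $W$ about $\omega=0$, and a past set $\Omega$. Assume that $Z=[0,s_1]\times W$ lies in the tube and that
\begin{equation}\label{eq:setting}
 [0,\delta]\times W\subset\mho,\qquad (\{s_1\}\times W)\cap\Omega=\varnothing .
\end{equation}
An \emph{amplitude} is a function in $C^\infty(\Omega)$ supported in $Z$. A ray that has left $\Omega$ does not return to it. Therefore, if $A$ is an amplitude, so is its integral $\int_0^sA$ along the rays, extended by zero.

Define functions $\rho>0$ and $\sigma$ in the tube by
\[
 dV=\rho^{-2}\,ds\,d\omega,\qquad \sigma=\frac12\int_0^s\langle d\theta,d\theta\rangle .
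\]
By \eqref{eq:tube}, $\p_s\sigma>0$. For real $\kappa\ne0$ and $m$, and a large parameter $\lambda$, put
\[
 e_{\kappa,m}=\rho\exp\Big(\imath\Big(\lambda^2\kappa\psi+\lambda m\theta-\frac{m^2}{\kappa}\sigma\Big)\Big).
\]

\begin{definition}
Let $v_\lambda\in C^\infty(\Omega)$ be supported in $J^+(\{0\}\times W)$. We write $v_\lambda\approx e_{\kappa,m}A_0$ if there are amplitudes $A_0,A_1,\dots$, independent of $\lambda$, such that
\[
 v_\lambda\sim e_{\kappa,m}\sum_{r\ge0}\lambda^{-r}A_r\quad\text{in }C^\infty(\Omega).
\]
This means that, for each seminorm and each $L$, the remainder after $n$ terms is $O(\lambda^{-L})$ for all large $n$.
\end{definition}

Such expansions can be multiplied by smooth functions and by each other. They imply that $v_\lambda/e_{\kappa,m}\to A_0$ in $C^\infty$ on the part of the tube in $\Omega$, and that $v_\lambda=O(\lambda^{-\infty})$ uniformly on $K\setminus Z$ for each compact $K\subset\Omega$.

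\begin{lemma}\label{lem:wkb}
For every smooth potential $q$,
\[
 F_\lambda\approx e_{\kappa,m}A_0\quad\Longrightarrow\quad
 \lambda^2QF_\lambda\approx\frac{\imath}{2\kappa}\,e_{\kappa,m}\int_0^sA_0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi=\lambda^2\kappa\psi+\lambda m\theta$. For any smooth $C$,
\[
 e^{-\imath\Phi}P(e^{\imath\Phi}C)
 =\langle d\Phi,d\Phi\rangle C-2\imath\langle d\Phi,dC\rangle-\imath(\diver\nabla\Phi)C+PC .
\]
By \eqref{eq:tube} and the formula $\diver\p_s=-2\p_s\rho/\rho$, the right side is a quadratic polynomial in $\lambda$ with leading coefficient $m^2\langle d\theta,d\theta\rangle C-2\imath\kappa\rho\,\p_s(C/\rho)$. If $C=\rho e^{-\imath m^2\sigma/\kappa}A$, the first term of this coefficient is cancelled by the derivative of the exponential. Thus
\[
 P(e_{\kappa,m}A)=e_{\kappa,m}\big(-2\imath\kappa\lambda^2\p_sA+\lambda D_1A+D_0A\big),
\]
where $D_0$ and $D_1$ are differential operators independent of $\lambda$.

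Let $A_r$ be the amplitudes of $F_\lambda$. Define amplitudes $B_r$ by $B_{-2}=B_{-1}=0$ and
\[
 B_r=\frac{\imath}{2\kappa}\int_0^s\big(A_r-D_1B_{r-1}-D_0B_{r-2}\big).
\]
Then
\[
 P\Big(e_{\kappa,m}\sum_{r<n}\lambda^{-r}B_r\Big)
 =\lambda^2e_{\kappa,m}\Big(\sum_{r<n}\lambda^{-r}A_r+O(\lambda^{-n})\Big),
\]
where the error term is $O(\lambda^{-n})$ with all derivatives. Each derivative of $e_{\kappa,m}$ costs at most $\lambda^2$. So in any given seminorm the right side equals $\lambda^2F_\lambda+O(\lambda^{-L})$ once $n$ is large. Now apply $Q$ and use (W2).
\end{proof}

Fix a smooth function $\chi_0(s)$ that vanishes for $s\le0$, is positive for $s>0$, and equals $1$ for $s\ge\delta$. Let $\chi_1(\omega)$ be smooth and supported in the interior of $W$, and put $\chi=\chi_0\chi_1$. By Lemma \ref{lem:wkb}, the source
\begin{equation}\label{eq:source}
 f_{\kappa,m}=-2\imath\kappa\lambda^2e_{\kappa,m}\,\p_s\chi\in C_c^\infty(\mho)
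 \qquad\text{satisfies}\qquad Qf_{\kappa,m}\approx e_{\kappa,m}\chi .
\end{equation}
Neither this source nor the leading term of its wave depends on $q$. Everything in this subsection holds equally for past tubes, future sets and $Q^*$.

\begin{lemma}\label{lem:nonzero}
For every $y\in\D$ and every $q$, there is $h\in C_c^\infty(\mho;\R)$ with $Qh(y)\ne0$.
\end{lemma}

\begin{proof}
Take the future tube of Lemma \ref{lem:geometry} and $\Omega=\{t<t_0\}$, where $t(y)<t_0<t(\gamma(s_1))$. Then \eqref{eq:setting} holds for small $W$ and $\delta$. If $\chi_1(0)=1$, then $|Qf_{1,0}(y)|\to\rho(y)>0$. Let $h$ be the real or the imaginary part of $f_{1,0}$ for a large $\lambda$.
\end{proof}

\section{The $3$-wave linearization}\label{sec:three}

From now on we assume that $L_{N^{(1)}}=L_{N^{(2)}}$, and the superscript $(j)$ marks objects that belong to $N^{(j)}$. In this section we fix $f\in\Src$ and drop the subscript $f$ from the notation \eqref{eq:qab}. Our aim is the following.

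\begin{proposition}\label{prop:potential}
If $y\in\D$ and $a^{(1)}(y)\ne0$, then $q^{(1)}(y)=q^{(2)}(y)$.
\end{proposition}

\subsection{The $3$-wave interactions}
Let $f_1,f_2,f_3,\phi\in C_c^\infty(\mho)$ be real. In either model, put $v_i=Qf_i$ and $w=Q^*\phi$. Differentiate the equation for $u_{f+\epsilon_1f_1+\epsilon_2f_2+\epsilon_3f_3}$ at $\epsilon=0$. The mixed second derivatives are $-Q(av_iv_{i'})$, and the mixed third derivative $u_{123}$ solves
\[
 Pu_{123}=-b\,v_1v_2v_3+a\sum_{i=1}^3v_i\,Q(av_{i'}v_{i''}),
 \qquad\{i,i',i''\}=\{1,2,3\}.
\]
By (W1), $\int\phi\,u_{123}\,dV=\mathcal A-\mathcal B$, where
\[
 \mathcal A=\sum_{i=1}^3\int aw\,v_i\,Q(av_{i'}v_{i''})\,dV,\qquad
 \mathcal B=\int bw\,v_1v_2v_3\,dV .
\]
Since $u_{123}^{(1)}=u_{123}^{(2)}$ in $\mho$, we obtain
\begin{equation}\label{eq:identity}
 \mathcal A^{(1)}-\mathcal A^{(2)}=\mathcal B^{(1)}-\mathcal B^{(2)} .
\end{equation}
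By multilinearity, this also holds for complex $f_1,f_2,f_3,\phi$.

\subsection{A pointwise identity along the rays}

\begin{lemma}\label{lem:pointwise}
In the setting of Section \ref{ss:beams}, let $\phi\in C_c^\infty(\mho\cap\Omega)$ and $w^{(j)}=(Q^{(j)})^*\phi$. Define on $Z$ the ray integrals
\[
 S^{(j)}=\int_s^{s_1}a^{(j)}w^{(j)}\chi_0,\qquad
 R=\int_0^s\big(q^{(1)}-q^{(2)}\big)\chi_0 .
\]
Then
\begin{equation}\label{eq:pointwise}
 a^{(1)}S^{(1)}-a^{(2)}S^{(2)}=b^{(1)}w^{(1)}R\qquad\text{on }Z.
\end{equation}
\end{lemma}

\begin{proof}
For $m\in\R$, use in \eqref{eq:identity} the sources $f_i=f_{\kappa_i,m_i}$ of \eqref{eq:source} with
\[
 (\kappa_1,m_1)=(1,m),\qquad(\kappa_2,m_2)=(1,-m),\qquad(\kappa_3,m_3)=(-2,0).
\]
Write $e_i=e_{\kappa_i,m_i}$, so that $v_i^{(j)}\approx e_i\chi$. The $w^{(j)}$ are supported in $J^-(\supp\phi)\subset\Omega$. Hence all integrands are supported in a fixed compact subset of $\Omega$, where the expansions are uniform.

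Since $\sum\kappa_i=\sum m_i=0$, the parameter $\lambda$ drops out of the product of the $e_i$. With $E=\rho\,e^{-2\imath m^2\sigma}$ we have
\begin{equation}\label{eq:resonance}
 e_1e_2e_3\,dV=E\,ds\,d\omega,\qquad
 e_i\bar e_i\,dV=ds\,d\omega,\qquad
 e_{i'}e_{i''}=E\,\bar e_i,
\end{equation}
and $\bar e_i=e_{-\kappa_i,-m_i}$. We shall twice use the following fact about continuous functions $H$ on $Z$:
\begin{equation}\label{eq:fourier}
 \int_ZHE\chi_1^3\,ds\,d\omega=0\ \text{ for all }m\text{ and }\chi_1
 \quad\Longrightarrow\quad H=0 .
\end{equation}
To prove it, concentrate $\chi_1$ at a point. This shows that on each ray the entire function $\tau\mapsto\int_0^{s_1}H\rho\,e^{-\imath\tau\sigma}ds$ vanishes for $\tau\ge0$, and hence for all $\tau$. Since $\p_s\sigma>0$, this function is a Fourier transform in the variable $\sigma$. So $H=0$.

\emph{The quadratic terms.} By \eqref{eq:resonance} and Lemma \ref{lem:wkb}, in either model,
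\[
 \lambda^2Q(av_{i'}v_{i''})\approx\frac{1}{2\imath\kappa_i}\,\bar e_i\int_0^saE\chi^2 .
\]
Put $c_0=\sum_i1/(2\imath\kappa_i)=3/(4\imath)\ne0$. Exchanging the two integrations along each ray, we get
\begin{equation}\label{eq:A}
 \lim_{\lambda\to\infty}\lambda^2\mathcal A
 =c_0\int_Zaw\chi\Big(\int_0^saE\chi^2\Big)ds\,d\omega
 =c_0\int_ZaS\,\chi_0^2\,E\chi_1^3\,ds\,d\omega .
\end{equation}

\emph{The cubic terms.} By \eqref{eq:A}, the left side of \eqref{eq:identity} tends to zero. So \eqref{eq:resonance} gives
\[
 \int_Z\big(b^{(1)}w^{(1)}-b^{(2)}w^{(2)}\big)\chi_0^3\,E\chi_1^3\,ds\,d\omega=0 ,
\]
and $b^{(1)}w^{(1)}=b^{(2)}w^{(2)}$ on $Z$ by \eqref{eq:fourier}. Off $Z$ the waves are $O(\lambda^{-\infty})$. Therefore
\[
 \mathcal B^{(1)}-\mathcal B^{(2)}
 =\int b^{(1)}w^{(1)}\big(v_1^{(1)}v_2^{(1)}v_3^{(1)}-v_1^{(2)}v_2^{(2)}v_3^{(2)}\big)dV+O(\lambda^{-\infty}).
\]
By \eqref{eq:resolvent} and Lemma \ref{lem:wkb},
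\[
 \lambda^2\big(v_i^{(1)}-v_i^{(2)}\big)\approx\frac1{2\imath\kappa_i}\,e_iR\chi_1 .
\]
Replacing the three factors one at a time, we find
\begin{equation}\label{eq:B}
 \lim_{\lambda\to\infty}\lambda^2\big(\mathcal B^{(1)}-\mathcal B^{(2)}\big)
 =c_0\int_Zb^{(1)}w^{(1)}R\,\chi_0^2\,E\chi_1^3\,ds\,d\omega .
\end{equation}
Insert \eqref{eq:A} and \eqref{eq:B} into \eqref{eq:identity} and apply \eqref{eq:fourier} once more. Since $\chi_0>0$ for $s>0$, this proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Recovery of the linearized potential}

\begin{proof}[Proof of Proposition \ref{prop:potential}]
Take the two tubes of Lemma \ref{lem:geometry}. We mark the objects of the past tube with a star, and put $z=\gamma^*(0)$.

\emph{Localization.} Choose $s_1^*>1$ and $t_0$ with $t(\gamma^*(s_1^*))<t_0<t(y)$, and let $\Omega^*$ be the future set $\{t_0<t<T\}$. Null vectors that are not parallel are not orthogonal, so $\p_s\psi^*=\langle\p_s,\p_{s^*}\rangle\ne0$ at $y$. Let $U\subset\Omega^*$ be an open neighbourhood of $y$, contained in both tubes, on which $\p_s\psi^*\ne0$. Choose $s_1>1$ with $\gamma([1,s_1])\subset U$.

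By Lemma \ref{lem:geometry}(c) and (G1), there is $z'\in\mho$ with $z\ll z'$ and $\gamma(s_1)\notin J^-(z')$. The past set $\Omega=I^-(z')$ contains $z$ and $y$, and \eqref{eq:setting} holds for small $W$ and $\delta$. So Lemma \ref{lem:pointwise} applies.

\emph{The backward waves.} Apply the time reversal of \eqref{eq:source} in $\Omega^*$, with $(\kappa,m)=(1,0)$ and $\chi_1^*(0)=1$. If $W^*$ and $\delta^*$ are small, this gives sources $\phi_\lambda\in C_c^\infty(\mho\cap\Omega)$ whose backward waves have, in $U$, the form
\[
 w_\lambda^{(j)}=e^{\imath\lambda^2\psi^*}C_\lambda^{(j)},\qquad
 C^{(j)}_\lambda\to C\ \text{ in }C^\infty(U),\qquad C(y)\ne0 .
\]
The limit $C$ does not depend on $j$. Let $U_0\subset Z\cap U$ be a small connected neighbourhood of $y$ on which $C$ and $a^{(1)}$ have no zeros. The ray segments from points of $U_0$ to $\{s=s_1\}$ stay in a compact subset of $U$, and $\chi_0=1$ on them. Moreover, $w_\lambda^{(j)}$ vanishes near their ends, which lie outside $J^-(z')$. Two integrations by parts therefore give
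\begin{equation}\label{eq:parts}
 \imath\lambda^2e^{-\imath\lambda^2\psi^*}S^{(j)}_\lambda
 \longrightarrow-\frac{a^{(j)}C}{\p_s\psi^*}\qquad\text{on }U_0 .
\end{equation}

\emph{Conclusion.} We now work on $U_0$ with the identity \eqref{eq:pointwise} for $\phi=\phi_\lambda$. Multiply it by $e^{-\imath\lambda^2\psi^*}$ and let $\lambda\to\infty$. By \eqref{eq:parts} the left side tends to zero, so $b^{(1)}R=0$. Hence, for every $\lambda$,
\begin{equation}\label{eq:aS}
 a^{(1)}S_\lambda^{(1)}=a^{(2)}S_\lambda^{(2)} .
\end{equation}
A second use of \eqref{eq:parts} gives $(a^{(1)})^2=(a^{(2)})^2$. Thus $a^{(2)}=\pm a^{(1)}$ with a constant sign, and \eqref{eq:aS} becomes $S_\lambda^{(1)}=\pm S_\lambda^{(2)}$ with the same sign. Differentiating in $s$, we get
\[
 a^{(1)}w_\lambda^{(1)}=\pm a^{(2)}w_\lambda^{(2)}=a^{(1)}w_\lambda^{(2)} .
\]
So $w_\lambda^{(1)}=w_\lambda^{(2)}$ near $y$. Subtracting the equations $(\Box_g+q^{(j)})w_\lambda^{(j)}=\phi_\lambda$ gives $(q^{(1)}-q^{(2)})w_\lambda^{(1)}=0$ near $y$. Since $w_\lambda^{(1)}(y)\ne0$ for large $\lambda$, the proposition follows.
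\end{proof}

\section{Analytic continuation}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The potentials agree.} Let $f\in\Src$ and $y\in\D$. By Lemma \ref{lem:nonzero} and \eqref{eq:first}, there is $h\in C_c^\infty(\mho;\R)$ such that $\epsilon\mapsto u^{(1)}_{f+\epsilon h}(y)$ has a nonzero derivative at $0$. By (ii)--(iv), the zeros of $\p_u^2N^{(1)}(y,\cdot)$ are isolated. Hence $a^{(1)}_{f+\epsilon h}(y)\ne0$ for all small $\epsilon\ne0$, and Proposition \ref{prop:potential} gives $q^{(1)}_{f+\epsilon h}(y)=q^{(2)}_{f+\epsilon h}(y)$. Letting $\epsilon\to0$, we conclude that
\[
 q_f^{(1)}=q_f^{(2)}\quad\text{in }\D,\qquad\text{for all }f\in\Src .
\]

\emph{The solutions agree.} Let $f\in\Src$ and $0\le\epsilon\le1$. By \eqref{eq:first} and \eqref{eq:resolvent},
\[
 \p_\epsilon\big(u^{(1)}_{\epsilon f}-u^{(2)}_{\epsilon f}\big)
 =-Q^{(1)}_{\epsilon f}\Big(\big(q^{(1)}_{\epsilon f}-q^{(2)}_{\epsilon f}\big)Q^{(2)}_{\epsilon f}f\Big).
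\]
The source on the right is supported in $J^+(\mho)\setminus\D$, which does not meet $J^-(\mho)$. So the right side vanishes in $\D$. Both solutions are zero at $\epsilon=0$, and therefore $u_f^{(1)}=u_f^{(2)}$ in $\D$.

\emph{The nonlinearities agree.} Since $\D$ is open, equation \eqref{eq:main} now gives
\[
 N^{(1)}\big(y,u^{(1)}_f(y)\big)=N^{(2)}\big(y,u^{(1)}_f(y)\big),\qquad y\in\D,\ f\in\Src .
\]
For fixed $y$, Lemma \ref{lem:nonzero} and \eqref{eq:first} show that the values $u_f^{(1)}(y)$, $f\in\Src$, cover an interval about $0$. By (iv), $N^{(1)}(y,\cdot)=N^{(2)}(y,\cdot)$ on $\R$.
\end{proof}

\end{document}
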